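\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\rs}{\rho_*}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Optimal Concentrated Privacy for Selection from Private Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Talwar showed how to select among $K$ black-box $\eps$-differentially private candidates. Their method and its successors pay two overheads, both unavoidable under pure privacy: the privacy parameter doubles, and failure probability $\beta$ costs $K\cdot\mathrm{poly}(1/\beta)$ calls. We show that both can be avoided under zero-concentrated differential privacy (zCDP). We give a selection algorithm that is $\eps^2/2$-zCDP, which is the standard guarantee for one run of one candidate, and that makes $O\big(K\ln(1/\beta)\,e^{\sqrt{2\ln(1/\beta)}}\big)$ calls in expectation.

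We also determine the optimal trade-off. Selection with $\rho$-zCDP and arbitrarily small $\beta$ is possible if and only if $\rho\ge\eps\coth\eps-1+\ln\frac{\sinh\eps}{\eps}$. For every fixed $\eps$ and every fixed $\rho$ above this threshold, the optimal expected number of calls is $\Theta\big(KL^{\eps^2/(2\rho)}e^{\eps\sqrt{L/\rho}}\big)$ as $L=\ln(1/\beta)$ grows.
\end{abstract}
\maketitle

\section{Introduction}

Differential privacy~\cite{DMNS} limits how far the output distribution of an algorithm can move when one record changes. We use it in its pure form and in its concentrated form~\cite{DR16,BS}.

\begin{definition}
Two distributions are \emph{$\eps$-close} if their likelihood ratio lies in $[e^{-\eps},e^\eps]$. An algorithm $\M$ is \emph{$\eps$-DP} if $\M(D)$ and $\M(D')$ are $\eps$-close for all neighboring datasets $D,D'$. It is \emph{$\rho$-zCDP} if the R\'enyi divergences satisfy $\mathrm{D}_\alpha(\M(D)\|\M(D'))\le\alpha\rho$ for all such $D,D'$ and all $\alpha>1$.
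\end{definition}

An $\eps$-DP algorithm is $\eps^2/2$-zCDP, and the parameter $\rho$ adds up under composition~\cite{BS}. For this reason, the cost of a building block in a larger computation is commonly measured by its $\rho$.

The building block studied here is \emph{selection from private candidates}, introduced by Liu and Talwar~\cite{LT}. We have oracle access to $\eps$-DP algorithms $\M_1,\dots,\M_K$. Each returns a sample $(x,q)$, where $q\in[0,1]$ is a score and $x$ is arbitrary, for instance a trained model. The goal is to release a sample whose score is at least
\[
\tau^*(D)=\max_i\ \sup\Big\{\tau:\Pr_{(x,q)\sim\M_i(D)}[q\ge\tau]\ge\tfrac12\Big\},
\]
the best median score. We write $\Tt$ for the number of calls made to the candidates.

The main theorem of~\cite{LT} gives a $(2\eps+\eps_0,\delta)$-DP algorithm that reaches score $\tau^*-1/R$, except with probability about $\beta$, using roughly $K(R/\beta^2)^{6+12\eps/\eps_0}$ calls. Papernot and Steinke~\cite{PS} and Cohen et al.~\cite{CLNSS} removed $\delta$ and $R$, and reduced the number of calls to about $K\beta^{-\eps/\eps_0}$. Under pure DP the factor of two is necessary~\cite{LT}, and so is a polynomial dependence on $1/\beta$~\cite{Tal}. For small $\eps$, the best zCDP guarantee we know of in this line of work comes from converting the pure guarantee, and it is about $2\eps^2$. A selection is thus charged as much as four runs of a candidate.

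Our first result is that it can be charged as one run, with no loss in the pure guarantee or in efficiency.

\begin{theorem}\label{thm:nb}
Fix $\eps>0$, $\eps_0\in(0,\eps/2]$ and $\beta\in(0,1/2]$. Given $\eps$-DP algorithms $\M_1,\dots,\M_K$, there is an algorithm $\M$ such that
\begin{enumerate}[(a)]
\item $\M$ is both $(2\eps+\eps_0)$-DP and $\eps^2/2$-zCDP.
\item With probability at least $1-\beta$, it outputs a sample with score at least $\tau^*(D)$.
\item $\E\Tt\le K\beta^{-\eps/\eps_0}$.
\end{enumerate}
\end{theorem}

How small can $\rho$ be? The answer turns out to be
\[
\rs(\eps):=\eps\coth\eps-1+\ln\frac{\sinh\eps}{\eps}=\frac{\eps^2}{2}-\frac{\eps^4}{36}+O(\eps^6).
\]
This is always less than $\eps^2/2$. It equals the worst-case zCDP parameter of the $2\eps$-DP exponential mechanism~\cite{MT,HM}, which requires Lipschitz scores.

\begin{theorem}\label{thm:log}
Fix $\eps>0$ and $\beta\in(0,1/2]$. Given $\eps$-DP algorithms $\M_1,\dots,\M_K$, there is an algorithm $\M$ such that
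\begin{enumerate}[(a)]
\item $\M$ is both $2\eps$-DP and $\rs(\eps)$-zCDP.
\item With probability at least $1-\beta$, it outputs a sample with score at least $\tau^*(D)$.
\item $\E\Tt\le(2K)^{1/\beta}$.
\end{enumerate}
\end{theorem}

The algorithms behind these two theorems are essentially those of~\cite{PS}, and the new part is the zCDP guarantee. Our main result uses a new distribution for the number of runs. It shows that any slack above $\rs(\eps)$ makes the number of calls subpolynomial in $1/\beta$.

\begin{theorem}\label{thm:main}
Fix $\eps>0$, $\rho>\rs(\eps)$ and $\beta\in(0,1/2]$, and let $L=\ln(1/\beta)$. Given $\eps$-DP algorithms $\M_1,\dots,\M_K$, there is an algorithm $\M$ such that
\begin{enumerate}[(a)]
\item $\M$ is $\rho$-zCDP.
\item With probability at least $1-\beta$, it outputs a sample with score at least $\tau^*(D)$.
\item $\E\Tt\le C\,K\,L^{\eps^2/(2\rho)}\exp\big(\eps\sqrt{L/\rho}\big)$.
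\end{enumerate}
Here $C$ depends only on $\eps$ and $\rho$. For $\rho=\eps^2/2$ and $\eps\le1$ it is an absolute constant.
\end{theorem}

Both the threshold and the number of calls are optimal, including the power of $L$. Call an algorithm a \emph{selector} if it accesses $D$ only by sampling, possibly adaptively, from $\M_1(D),\dots,\M_K(D)$, and outputs one of its samples or $\bot$. All the algorithms above are selectors.

\begin{theorem}\label{thm:lower}
For all $\eps,\rho>0$ there are $\beta_0,c_0>0$ such that the following holds for all $K\ge1$ and $0<\beta\le\beta_0$. If a selector satisfies parts (a) and (b) of Theorem~\ref{thm:main} for all $\eps$-DP candidates, then
\begin{enumerate}[(a)]
\item $\rho\ge\rs(\eps)$.
\item On some input, $\E\Tt\ge c_0\,K\,L^{\eps^2/(2\rho)}\exp\big(\eps\sqrt{L/\rho}\big)$.
\end{enumerate}
\end{theorem}

We add three remarks. First, the algorithm of Theorem~\ref{thm:log} is optimal for every $f$-divergence at once, as $\beta\to0$ (Theorems~\ref{thm:f} and~\ref{thm:flower}). Second, the gain in privacy is realized under composition. For a single selection under pure DP the factor of two remains, and Theorem~\ref{thm:main} makes no pure DP claim. Third, our bounds on calls are in expectation, and we have not optimized $C$.

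The proofs rest on one observation. The privacy loss of the best sample has two terms, one from its own likelihood ratio and one from the probability that nothing beats it. Each can be as large as $\eps$, which is where the factor of two comes from. However, the second term is determined by a running average of the likelihood ratio over the better samples. After we bound a divergence by a linear function of the likelihood ratio, the interaction between the two terms can be integrated by parts.

\medskip\noindent{\bf Hyperparameter selection:} Consider a system that tunes many private models on the same data. For small $\eps$, Theorem~\ref{thm:nb} lets it run about four times as many searches within a given zCDP budget, or double the $\eps$ of every training run.

\medskip\noindent{\bf Private amplification:} With $K=1$, Theorem~\ref{thm:main} boosts the success probability of an $\eps$-DP algorithm from $1/2$ to $1-\beta$ with $\beta^{-o(1)}$ runs, and keeps the guarantee of $\eps^2/2$-zCDP.

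\subsection{Other Related Work}
Private amplification goes back to Gupta et al.~\cite{GLMRT}. Papernot and Steinke~\cite{PS} introduced the logarithmic, negative binomial and Poisson numbers of runs, and the generating function formula from which we start. Their R\'enyi bounds cover more general candidates than ours. They contain a term $\ln(\E\Tt)/(\alpha-1)$, and for small $\eps$ and constant $\alpha$ they are of order at least $\eps$, where ours are of order $\eps^2$. Koskela et al.~\cite{KRW} and Xiang et al.~\cite{XWWW} refine this accounting using privacy profiles and trade-off functions. A hidden random sampling rate is used in~\cite{CLNSS,GKKKMZ,CHU}. Our rate is roughly Gaussian in the lower tail of its logarithm, which is analogous to Gaussian threshold noise in the sparse vector technique~\cite{ZW}.

That the exponential mechanism composes better than a generic pure DP algorithm was shown through the notion of \emph{bounded range}~\cite{DuR,DDR,CR}. Harrison and Manurangsi~\cite{HM} computed the exact zCDP parameter for bounded range, which is $\rs(\eps)$ for range $2\eps$. Conditioning an $\eps$-DP algorithm on beating a \emph{known} threshold has range $2\eps$. With no known threshold these results do not give our bounds, since even in Theorem~\ref{thm:log} the privacy loss can range over almost all of $[-2\eps,2\eps]$.

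Talwar~\cite{Tal} proved that $(c\eps,\delta)$-DP selection with small $\delta$ needs $K\beta^{-\Omega(1/c)}$ calls. The R\'enyi form of his argument uses orders $\alpha\approx\ln(\E\Tt)/\eps$, where zCDP permits a growing factor $c$, so it is consistent with Theorem~\ref{thm:main}. Our lower bound builds on his idea of planting a rare good outcome and applying group privacy.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:select} proves Theorems~\ref{thm:nb} and~\ref{thm:log}, and Section~\ref{sec:fast} proves Theorem~\ref{thm:main}. Section~\ref{sec:app} gives applications. Appendix~\ref{app:deferred} contains deferred calculations, and Appendix~\ref{app:lower} proves the lower bounds.

\section{Preliminary and Notations}\label{sec:prelim}

For a convex $f$ on $(0,\infty)$ and mutually absolutely continuous distributions $A,A'$, let $\mathrm{D}_f(A\|A')=\E_A f(\mathrm{d}A'/\mathrm{d}A)$. These divergences are jointly convex and lower semicontinuous, and post-processing does not increase them. Throughout, $\lambda>0$, $\alpha=\lambda+1$ and $\theta=\lambda\eps$. We write $\Phi_\alpha$ for $\mathrm{D}_f$ with $f(x)=x^{-\lambda}$. Thus $\Phi_\alpha=\exp(\lambda\mathrm{D}_\alpha)$, and $\rho$-zCDP means that $\ln\Phi_\alpha\le\alpha\lambda\rho$ for all $\lambda>0$. We write $y_+=\max\{y,0\}$.

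For $|g|\le\eps$, let $X_g$ be the random variable with mean $1$ and values in $\{e^{-g-\eps},e^{-g+\eps}\}$. Define
\[
B_f=\max_{|g|\le\eps}\E f(X_g).
\]
This is the largest $f$-divergence of a pair whose log-likelihood ratio lies in an interval of length $2\eps$. To evaluate it for R\'enyi divergences, let $h(x)=\ln(\sinh(x)/x)$ and
\[
\zeta=h(\theta+\eps)-h(\theta),\qquad z=e^\zeta,\qquad c_\alpha=e^{h(\theta)-h(\eps)},\qquad \Phi^*_\alpha=c_\alpha z^\alpha .
\]

\begin{lemma}\label{lem:const}
We have $0<\zeta<\eps$ and $\rs(\eps)<\eps^2/2$. Moreover:
\begin{enumerate}[(a)]
\item $r^{-\lambda}\le c_\alpha(\alpha z-\lambda r)$ for $r\in[e^{-\eps},e^\eps]$, with equality at both endpoints. For $f(x)=x^{-\lambda}$ we have $B_f=\Phi_\alpha^*$.
\item $\ln\Phi^*_\alpha\le\alpha\lambda\rs(\eps)$, and $\lambda^{-1}\ln\Phi^*_\alpha\to\rs(\eps)$ as $\lambda\to0$.
\item $\ln\Phi^*_\alpha+\alpha\lambda\zeta^2/4\le\alpha\lambda\eps^2/2$.
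\end{enumerate}
\end{lemma}
Parts (a) and (b) amount to the bounded range computation of~\cite{HM}. Part (c) provides the slack that pays for making fewer calls. All three are proved in Appendix~\ref{app:const}.

\section{Private selection}\label{sec:select}

As in~\cite{LT}, let $Q(D)$ pick $i\in[K]$ uniformly and return a sample of $\M_i(D)$ together with $i$. Then $Q$ is $\eps$-DP, and its score is at least $\tau^*(D)$ with probability at least $1/(2K)$. We attach an independent uniform number to every sample and use it to break ties. Our algorithms differ only in the law of $N$ in Algorithm~\ref{alg:best}.

\begin{algorithm}[ht]
\flushleft Input: a distribution on nonnegative integers, and sampling access to $Q(D)$.
\begin{itemize}
\item draw $N$ from the given distribution;
\item draw $N$ independent samples from $Q(D)$;
\item output the best sample, or $\bot$ if $N=0$.
\end{itemize}
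\caption{The best of a random number of runs~\cite{LT,PS}.}\label{alg:best}
\end{algorithm}

Fix neighbors $D,D'$. Let $P=Q(D)$, $P'=Q(D')$ and $r=\mathrm{d}P'/\mathrm{d}P\in[e^{-\eps},e^\eps]$. Let $A,A'$ be the two output distributions. For a sample $y$, let $U(y)$ be the probability that a fresh sample from $P$ beats $y$. Since ties have probability zero, $U$ is uniform on $[0,1]$ under $P$. The function $\psi(u)=P'[U\le u]$ is Lipschitz, and
\begin{equation}\label{eq:psi}
\psi(0)=0,\qquad\psi(1)=1,\qquad\psi'(u)=\E_P[r\mid U=u]\in[e^{-\eps},e^\eps]\quad\text{a.e.}
\end{equation}
The set of samples that beat $y$ is contained in $\{U\le U(y)\}$ and has the same $P$-measure. So its $P'$-measure is $\psi(U(y))$.

The best of $n$ samples from $P$ has density $n(1-U)^{n-1}$ with respect to $P$. Put $F(u)=\E[N(1-u)^{N-1}]$. Away from $\bot$, which has the same probability under $A$ and $A'$, we obtain
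\begin{equation}\label{eq:density}
\frac{\mathrm{d}A}{\mathrm{d}P}=F(U),\qquad\frac{\mathrm{d}A'}{\mathrm{d}A}=r\,\frac{F(\psi(U))}{F(U)}.
\end{equation}
In particular, the conditional law of $r$ given $U$ is the same under $A$ as under $P$.

\subsection{Selection with the optimal privacy guarantee}

\begin{theorem}\label{thm:f}
Let $\gamma\in(0,1)$ and $\Pr[N=n]=(1-\gamma)^n/(n\ln(1/\gamma))$ for $n\ge1$. Then $A$ and $A'$ are $2\eps$-close, and $\mathrm{D}_f(A\|A')\le B_f$ for every convex $f$.
\end{theorem}
\begin{proof}
Here $F(u)$ is proportional to $1/(\gamma+(1-\gamma)u)$. So under $A$, the variable $t=\ln(\gamma+(1-\gamma)U)$ is uniform on $[\ln\gamma,0]$. Define a Lipschitz function $g$ by
\[
t+g(t)=\ln\big(\gamma+(1-\gamma)\psi(U)\big).
\]
By~\eqref{eq:psi}, $|g|\le\eps$, $g(\ln\gamma)=g(0)=0$, and $1+g'(t)=e^{-g(t)}\psi'(U)$. By~\eqref{eq:density}, the likelihood ratio is $X=re^{-g(t)}$. This proves $2\eps$-closeness, and shows that $\E[X\mid t]=1+g'(t)$.

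Let $b(g)$ be the slope of the chord of $f$ over $[e^{-g-\eps},e^{-g+\eps}]$. The value of this chord at $1$ is $\E f(X_g)\le B_f$. Hence $f(X)\le B_f+b(g(t))(X-1)$, and
\[
\mathrm{D}_f(A\|A')\le B_f+\frac1{\ln(1/\gamma)}\int_{\ln\gamma}^0b(g(t))\,g'(t)\dd t .
\]
The integral is zero, because $b$ is continuous and $g$ has the same value at both endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take $\gamma=(2K)^{-1/\beta}$. Part (a) follows from Theorem~\ref{thm:f} and Lemma~\ref{lem:const}(a,b). A failure requires $U\ge1/(2K)$, and hence $t\ge-\ln(2K)$, which has probability $\beta$. Finally, $\E N=(1/\gamma-1)/\ln(1/\gamma)\le1/\gamma$.
\end{proof}

\subsection{Poisson sampling with a random rate}

From now on $N$ is Poisson with mean $T\Lambda$, where $T>0$ is fixed and $\Lambda>0$ is random with $\E\Lambda^2<\infty$. Define
\[
w(u)=\E[\Lambda e^{-\Lambda u}],\qquad\kappa(u)=-\frac{w'(u)}{w(u)},\qquad W(u,s)=w(u)^\alpha w(s)^{-\lambda}.
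\]
Then $w$ is a decreasing probability density on $[0,\infty)$. It is log-convex by H\"older's inequality, so $\kappa$ is nonincreasing. We have $F(u)=Tw(Tu)$ and $\Pr[N=0]=\int_T^\infty w$. Also
\begin{equation}\label{eq:utility}
\E\Tt=Tw(0),\qquad\Pr[\text{failure}]\le\E e^{-T\Lambda/(2K)}=\int_{T/(2K)}^\infty w(u)\dd u .
\end{equation}

\begin{lemma}\label{lem:key}
For every $\lambda>0$, both of the following bounds hold.
\begin{enumerate}[(a)]
\item $\Phi_\alpha(A\|A')\le e^{\theta}\int_0^\infty W(u,e^\eps u)\dd u$.
\item $\Phi_\alpha(A\|A')\le c_\alpha\big(\alpha z-\lambda+\alpha\lambda\int_0^\infty J(u)\dd u\big)$, where
\[
J(u)=\int_u^{e^\eps u}W(u,s)\,\big(z\kappa(s)-\kappa(u)\big)_+\dd s .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u=TU$ and $v(u)=T\psi(u/T)$. Represent the output $\bot$ by the values $u>T$, and set $v(u)=u$ and $r=1$ there. Then $u$ has density $w$ under $A$, and $\E[r\mid u]=v'(u)$. By~\eqref{eq:density},
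\[
\Phi_\alpha(A\|A')=\int_0^\infty W(u,v(u))\,\E[r^{-\lambda}\mid u]\dd u .
\]
Part (a) follows from $r\ge e^{-\eps}$ and $v(u)\le e^\eps u$.

For part (b), Lemma~\ref{lem:const}(a) bounds the integrand by $c_\alpha W(u,v)(\alpha z-\lambda v')$. Let $\Psi(u)=\int_u^{v(u)}W(u,s)\dd s$. This function is Lipschitz, and vanishes at $0$ and on $[T,\infty)$. Since $\partial_uW=-\alpha\kappa(u)W$, $\partial_sW=\lambda\kappa(s)W$ and $W(u,u)=w(u)$, we have
\begin{align*}
W(u,v)\,v'&=\Psi'(u)+w(u)+\alpha\kappa(u)\int_u^vW(u,s)\dd s,\\
W(u,v)&=w(u)+\lambda\int_u^v\kappa(s)W(u,s)\dd s .
\end{align*}
Therefore
\[
W(u,v)(\alpha z-\lambda v')=(\alpha z-\lambda)w(u)-\lambda\Psi'(u)+\alpha\lambda\int_u^vW(u,s)\big(z\kappa(s)-\kappa(u)\big)\dd s .
\]
If $v\ge u$, the last integral is at most $J(u)$. If $v<u$, its integrand is nonnegative on $[v,u]$, because $z>1$ and $\kappa$ is nonincreasing. The oriented integral is then at most $0\le J(u)$. Now integrate over $u$, using $\int w=1$ and $\int\Psi'=0$.
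\end{proof}

We will use the following identity twice. For $k=1+\eta\ge1$ and $m=\lambda k+1=\alpha+\eta\lambda$, direct integration gives
\begin{equation}\label{eq:integral}
\alpha z-\lambda+\alpha\lambda k\int_0^\zeta e^{\lambda ky}(z-e^y)\dd y=\frac{\eta\lambda+\alpha z^m}{m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nb}]
Let $\eta=\eps_0/\eps\le1/2$ and $T=2K\beta^{-1/\eta}$. Let $\Lambda$ have the Gamma distribution with shape $\eta$ and scale $1$, so that $N$ is negative binomial. With $k=1+\eta$ we have $w(u)=\eta(1+u)^{-k}$ and $\kappa(u)=k/(1+u)$. By~\eqref{eq:utility}, $\E\Tt=\eta T$ and the failure probability is at most $(1+T/(2K))^{-\eta}\le\beta$. This gives (b) and (c). The likelihood ratio is $r\big(\frac{1+u}{1+v(u)}\big)^k$, which gives $(2+\eta)\eps$-DP.

For zCDP, substitute $y=\ln\frac{1+s}{1+u}$ to get $J(u)\le w(u)\,k\int_0^\zeta e^{\lambda ky}(z-e^y)\dd y$. By Lemma~\ref{lem:key}(b) and~\eqref{eq:integral},
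\[
\Phi_\alpha(A\|A')\le c_\alpha\,\E e^{\zeta X},
\]
where $X$ equals $m$ with probability $\alpha/m\ge1/2$, and $0$ otherwise. This $X$ has mean $\alpha$ and variance $\eta\alpha\lambda$. The second derivative of $\xi\mapsto\ln\E e^{\xi X}$ is the variance of $X$ after exponential tilting. For $\xi\ge0$, tilting moves $\Pr[X=m]$ further above $1/2$, so this variance is at most $\eta\alpha\lambda$. Hence, by Lemma~\ref{lem:const}(c),
\[
\ln\Phi_\alpha(A\|A')\le\ln c_\alpha+\alpha\zeta+\frac{\eta\alpha\lambda\zeta^2}{2}\le\ln\Phi_\alpha^*+\frac{\alpha\lambda\zeta^2}4\le\frac{\alpha\lambda\eps^2}2.\qedhere
\]
\end{proof}

\section{Selection with the optimal number of calls}\label{sec:fast}

To prove Theorem~\ref{thm:main}, we keep the power law $w(u)\propto(1+u)^{-1-\eta}$ on a long initial interval, and then let $w$ decay almost like a log-normal density. The initial interval controls the low R\'enyi orders through Lemma~\ref{lem:key}(b). The tail is made as light as Lemma~\ref{lem:key}(a) allows at the high orders.

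\subsection{The distribution of the rate}
Set
\[
a=\frac{\eps}{\sqrt\rho},\qquad\beps=\max\{\eps,1\},\qquad\omega=\min\Big\{1,\frac{\rho-\rs(\eps)}{\eps^2/2-\rs(\eps)}\Big\}>0 .
\]
All constants in this section depend only on $(a,\beps,\omega)$. For $\rho=\eps^2/2$ and $\eps\le1$ this triple is $(\sqrt2,1,1)$, which gives the last claim of Theorem~\ref{thm:main}. Averaging parts (b) and (c) of Lemma~\ref{lem:const} with weights $1-\omega$ and $\omega$ gives
\begin{equation}\label{eq:slack}
\ln\Phi_\alpha^*+\omega\alpha\lambda\zeta^2/4\le\alpha\lambda\rho .
\end{equation}
The tail is described by the function $G(x)=a^{-2}\big(x-a^2\ln x+x^{-1/2}\big)^2$.

\begin{lemma}\label{lem:G}
There is $x_0=x_0(a,\beps)\ge2$ such that $G$ is convex and increasing on $[x_0,\infty)$, and for all $x\ge x_0$ and $\lambda>0$,
\[
G'(x)\le2x/a^2\qquad\text{and}\qquad\lambda G(x+\eps)-\alpha G(x)+2\theta\le\alpha\lambda\rho-2\ln x .
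\]
\end{lemma}
The proof is in Appendix~\ref{app:G}. Choose $\theta_0>0$ so that $6e^{3\theta}\le e^{\theta^2/a^2}$ for all $\theta\ge\theta_0$. Let $b=2+2\theta_0$, and choose $\eta\in(0,1/2]$ with $e^{b\eta}\le1+\omega/4$. For a large $t_1\ge G(x_0+\beps)/\eta$, to be fixed below, define
\[
V(x)=\begin{cases}\max\{-x,\eta x\},&x\le t_1+x_0,\\ \max\{\eta x,\,G(x-t_1)\},&x>t_1+x_0.\end{cases}
\]
By the condition on $t_1$, the first formula remains valid up to $t_1+x_0+\beps$. So $V$ is convex on two overlapping half-lines, and hence on $\mathbb R$. Its second derivative is a measure $\nu=(1+\eta)\delta_0+\nu_1$, where $\nu_1((-\infty,x])\le2(x-t_1)_+/a^2$. Define
\[
w(u)=c\,\exp\Big(-\int\ln(1+ue^{-x})\,\nu(\mathrm{d}x)\Big),\qquad\text{so that}\qquad\kappa(u)=\int\frac{\nu(\mathrm{d}x)}{e^x+u},
\]
where $c$ makes $\int_0^\infty w=1$.

This $w$ does come from a rate $\Lambda$. We use two classical facts~\cite[\S XIII.4]{Feller}: if $\kappa$ is completely monotone then so is $\exp(-\int_0^u\kappa)$, and every completely monotone function is the Laplace transform of a measure on $[0,\infty)$. Thus $w(u)=\int e^{-ul}\mu(\mathrm{d}l)$. Since $\int w=1$, the measure $\mu(\mathrm{d}l)/l$ is a probability distribution on $(0,\infty)$, and we let it be the law of $\Lambda$. Note that $\E\Lambda^2=c\,\kappa(0)<\infty$.

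Let $Z$ be a standard logistic random variable, so that $\E Z=0$ and $\E(t+Z)_+=\ln(1+e^t)$. Since $V(y)+y=\int(y-x)_+\,\nu(\mathrm{d}x)$, the density of $t=\ln u$ is
\begin{equation}\label{eq:phi}
\varphi(t):=e^tw(e^t)=c\,e^{-\E V(t+Z)}\le c\,e^{-V(t)},
\end{equation}
where the last step is Jensen's inequality. Finally, let $k(u)=(1+u)\kappa(u)$. This function is at least $1$, and it is nondecreasing because $\nu$ is supported on $[0,\infty)$.

\begin{lemma}\label{lem:Gamma}
If $t_1$ is large enough, then $c\le2\eta$ and
\[
\Gamma:=\int_0^\infty w(u)\exp\big(b\,(k(e^{\beps}u)-1)\big)\dd u\le1+\omega/2 .
\]
\end{lemma}
The proof is in Appendix~\ref{app:Gamma}. We fix such a $t_1$. The law of $\Lambda$ does not depend on $K$ or $\beta$.

\subsection{Proof of Theorem~\ref{thm:main}}

For part (a), first suppose that $\theta\le\theta_0$. Fix $u$ and put $\bar k=k(e^{\beps}u)$. For $s\in[u,e^\eps u]$ let $\Delta=\ln\frac{1+s}{1+u}\in[0,\eps]$. Then $\kappa(s)\dd s=k(s)\dd\Delta\le\bar k\dd\Delta$, and so $W(u,s)\le w(u)e^{\lambda\bar k\Delta}$. The atom of $\nu$ at $0$ gives $-\kappa'(s)\ge(1+s)^{-2}$. Hence $\mathrm{d}\ln\kappa(s)/\mathrm{d}\Delta\le-1/\bar k$, and $\kappa(u)\ge\kappa(s)e^{\Delta/\bar k}$. It follows that
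\[
J(u)\le w(u)\,\bar k\int_0^\eps e^{\lambda\bar k\Delta}\big(z-e^{\Delta/\bar k}\big)_+\dd\Delta=w(u)\,\bar k^2\int_0^{\eps/\bar k}e^{\lambda\bar k^2y}(z-e^y)_+\dd y .
\]
In the last integral, $\lambda(\bar k^2-1)y\le\theta(\bar k-1/\bar k)\le2\theta_0(\bar k-1)$. Also $\bar k^2\le e^{2(\bar k-1)}$. Therefore
\[
\int_0^\infty J(u)\dd u\le\Gamma J_*,\qquad\text{where }J_*=\int_0^\zeta e^{\lambda y}(z-e^y)\dd y\le\frac{z^\alpha\zeta^2}2 .
\]
By~\eqref{eq:integral} with $k=1$, we have $\alpha z-\lambda+\alpha\lambda J_*=z^\alpha$. Lemma~\ref{lem:key}(b), Lemma~\ref{lem:Gamma} and~\eqref{eq:slack} now give
\[
\Phi_\alpha(A\|A')\le c_\alpha\big(z^\alpha+(\Gamma-1)\alpha\lambda J_*\big)\le\Phi^*_\alpha\big(1+\omega\alpha\lambda\zeta^2/4\big)\le e^{\alpha\lambda\rho}.
\]

Next suppose that $\theta\ge\theta_0$. By Lemma~\ref{lem:key}(a), the identity in~\eqref{eq:phi}, and Jensen's inequality followed by the change of variable $x=t+Z$,
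\[
\Phi_\alpha(A\|A')\le e^{2\theta}\int_{\mathbb R}\varphi(t)^\alpha\varphi(t+\eps)^{-\lambda}\dd t\le c\int_{\mathbb R}e^{2\theta+\lambda V(x+\eps)-\alpha V(x)}\dd x .
\]
There are two kinds of points $x$.
\begin{itemize}
\item If $V(x+\eps)=\max\{-(x+\eps),\eta(x+\eps)\}$, then $V(x+\eps)\le V(x)+\eta\eps$. The integrand is at most $e^{3\theta}e^{-V(x)}$, and $\int e^{-V}\le1+1/\eta$.
\item Otherwise $x-t_1>x_0$, $V(x+\eps)=G(x-t_1+\eps)$ and $V(x)\ge G(x-t_1)$. By Lemma~\ref{lem:G}, the integrand is at most $e^{\alpha\lambda\rho}(x-t_1)^{-2}$.
\end{itemize}
Using $c\le2\eta\le1$, $x_0\ge2$ and $\alpha\lambda\rho\ge\theta^2/a^2$, we conclude that
\[
\Phi_\alpha(A\|A')\le3e^{3\theta}+\tfrac12e^{\alpha\lambda\rho}\le e^{\alpha\lambda\rho}.
\]
This proves part (a), for every value of $T$.

For parts (b) and (c), let $x_\beta=a\sqrt L+a^2\ln(1+\sqrt L)+C'$, with a large constant $C'\ge x_0$. Then $x_\beta\le(a+a^2+C')(1+\sqrt L)$, and so
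\[
x_\beta-a^2\ln x_\beta\ge a\sqrt L+C'-a^2\ln(a+a^2+C')\ge a(\sqrt L+1).
\]
Hence $G(x_\beta)\ge L+1$. Take $T=2Ke^{t_1+x_\beta}$. The slope of $V$ is at least $\eta$ on $(0,\infty)$. So by~\eqref{eq:utility} and~\eqref{eq:phi}, the failure probability is at most
\[
c\int_{t_1+x_\beta}^\infty e^{-V(t)}\dd t\le\frac c\eta\,e^{-G(x_\beta)}\le\beta .
\]
Finally, $\E\Tt=cT=O\big(KL^{a^2/2}e^{a\sqrt L}\big)$, which is the claimed bound.\qed

\section{Applications}\label{sec:app}

\subsection{Repeated hyperparameter selection}
Suppose that $n$ searches are run on one dataset, each over $\eps$-DP learners that may depend on the outputs of the earlier searches. With Theorem~\ref{thm:nb}, or Theorem~\ref{thm:main} at $\rho=\eps^2/2$, the whole interaction is $n\eps^2/2$-zCDP. A $\rho$-zCDP algorithm is $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-DP~\cite{BS}, so the interaction is
\[
\big(n\eps^2/2+\eps\sqrt{2n\ln(1/\delta)},\ \delta\big)\text{-DP}.
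\]
This is the usual composition bound for training $n$ models with no search at all.

\subsection{Amplification at the non-private number of calls}
If only orders $\alpha\ll1/\eps$ are needed, a constant rate is enough. Take $\Lambda=1$ and $T=2K\ln(1/\beta)$. The failure probability is at most $\beta$, and $w(u)=e^{-u}$. For $\lambda(e^\eps-1)<1$ we have $\lambda\int J=(z-1)\big((\alpha-\lambda e^\eps)^{-1}-1\big)$. Lemmas~\ref{lem:key}(b) and~\ref{lem:const}(a) give
\[
\Phi_\alpha(A\|A')\le\frac{c_\alpha(\alpha z-\lambda e^\eps)}{\alpha-\lambda e^\eps}=\frac{e^{-\lambda\eps}}{1-\lambda(e^\eps-1)} .
\]
Thus $\mathrm{D}_\alpha(A\|A')\le(1+O(\alpha\eps))\,\alpha\eps^2/2$ for $\alpha\eps\le1/2$, with no dependence on $K$ or $\beta$.

\section{Conclusions}
We have found the smallest zCDP parameter at which one can select among pure DP candidates, and the optimal number of calls at every larger parameter. We have not determined the number of calls exactly at $\rho=\rs(\eps)$. It would also be useful to find a rate distribution with a small constant $C$, and to obtain equally sharp results for candidates that are themselves only zCDP.

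\appendix
\section{Deferred Proofs}\label{app:deferred}

\subsection{Proof of Lemma~\ref{lem:const}}\label{app:const}
Let $\ell(x)=h'(x)=\coth x-1/x$. Since $\ell'(x)=x^{-2}-\sinh^{-2}x>0$, the function $\ell$ increases from $0$ to $1$. This gives $0<\zeta<\eps$. The expansion $\ell(x)/x=\sum_{n\ge1}2/(x^2+\pi^2n^2)$ shows that $\ell(x)/x$ is decreasing. We have $\rs(x)=(xh(x))'=h(x)+x\ell(x)$ and $\ell'=1-\ell^2-2\ell/x$. Therefore
\[
\rs'(x)=x\,(1-\ell(x)^2),
\]
and in particular $\rs(\eps)<\eps^2/2$.

For part (a), note that $c_\alpha(\alpha z-\lambda r)=(\sinh(\theta+\eps)-r\sinh\theta)/\sinh\eps$. This equals $e^{\mp\theta}$ at $r=e^{\pm\eps}$, so it is the chord of the convex function $r^{-\lambda}$. Applying this to $r=e^gX_g$ gives $\E X_g^{-\lambda}=c_\alpha e^{\lambda g}(\alpha z-\lambda e^g)$. The derivative in $g$ has the sign of $z-e^g$. So the maximum is at $g=\zeta$, where the value is $c_\alpha z^\alpha$.

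For part (b), we write
\begin{equation}\label{eq:lnphi}
\ln\Phi_\alpha^*=\alpha h(\theta+\eps)-\lambda h(\theta)-h(\eps)=\frac1\eps\int_0^\eps\big(\rs(\theta+y)-\rs(y)\big)\dd y .
\end{equation}
Its derivative in $\theta$ is $\frac1\eps\int_\theta^{\theta+\eps}x(1-\ell(x)^2)\dd x=(\theta+\eps/2)\,m(\theta)$, where $m(\theta)$ is the average of $1-\ell^2$ over $[\theta,\theta+\eps]$ with weight $x$. Because $1-\ell^2$ is decreasing, moving either endpoint to the right lowers this average. So $m(\theta)\le m(0)=2\rs(\eps)/\eps^2$, and $m(\theta)\to m(0)$ as $\theta\to0$. Integrating, and using $\theta(\theta+\eps)=\alpha\lambda\eps^2$, gives both claims.

For part (c), write $\rs(x)=x^2(\frac12-j(x))$, where $j(x)=\int_0^1s\,\ell(sx)^2\dd s$. The function $j$ is increasing. Since $\ell(sx)\ge s\ell(x)$, we also have $j(x)\ge\ell(x)^2/4$. Let $y$ be uniform on $[0,\eps]$. By~\eqref{eq:lnphi} and $j(y)\le j(\theta+y)$,
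\[
\ln\Phi^*_\alpha\le\E\big[(\theta^2+2\theta y)\big(\tfrac12-j(\theta+y)\big)\big]\le\alpha\lambda\eps^2\big(\tfrac12-\E j(\theta+y)\big).
\]
The second step holds because an increasing and a decreasing function of $y$ have nonpositive covariance. Finally, $\E j(\theta+y)\ge(\E\ell(\theta+y))^2/4=\zeta^2/(4\eps^2)$.\qed

\subsection{Proof of Lemma~\ref{lem:G}}\label{app:G}
Let $Y(x)=x-a^2\ln x+x^{-1/2}$. This function is convex, and for large $x$ we have $0<Y(x)\le x$ and $0<Y'(x)\le1$. So for large $x$, $G=Y^2/a^2$ is convex and increasing, with $G'(x)\le2x/a^2$.

By convexity, $Y(x+\eps)-Y(x)\le\eps Y'(x+\eps)$. As $\rho=\eps^2/a^2$, this gives
\[
G(x+\eps)-G(x)+2\eps\le\rho+\frac{2\eps}{a^2}\big(Y(x)Y'(x+\eps)+a^2\big).
\]
With implied constants depending only on $a$ and $\beps$,
\begin{align*}
Y(x)Y'(x+\eps)+a^2&=Y(x)-\tfrac12x^{-1/2}+O(x^{-1}\ln x),\\
\sqrt{Y(x)^2-2a^2\ln x}&=Y(x)+O(x^{-1}\ln x).
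\end{align*}
For large $x$ the first quantity is smaller than the second. Hence
\[
G(x+\eps)-G(x)+2\eps\le\rho+2\sqrt{\rho\,(G(x)-2\ln x)} .
\]
Multiply by $\lambda$, and use $2\lambda\sqrt{\rho y}\le\lambda^2\rho+y$ with $y=G(x)-2\ln x$.\qed

\subsection{Proof of Lemma~\ref{lem:Gamma}}\label{app:Gamma}
All limits are as $t_1\to\infty$. The function $x\mapsto1/(e^x+u)$ decreases to $0$, so the bound on the distribution function of $\nu_1$ gives
\[
0\le\kappa(u)-\frac{1+\eta}{1+u}\le\frac2{a^2}\int_{t_1}^\infty\frac{\mathrm{d}x}{e^x+u}=\frac{2}{a^2}\cdot\frac{\ln(1+ue^{-t_1})}u\le\frac{2e^{-t_1}}{a^2}.
\]
Thus $w(u)/c$ is at most $(1+u)^{-1-\eta}$ and converges to it. By dominated convergence $c\to\eta$, so eventually $c\le2\eta\le1$.

The same bound gives $k(u)-1\le\eta+\frac2{a^2}\big(e^{-t_1}+\ln(1+ue^{-t_1})\big)$. With $d=2b/a^2$, it follows that
\[
\Gamma\le e^{b\eta+o(1)}\int_{\mathbb R}\varphi(t)\big(1+e^{t+\beps-t_1}\big)^d\dd t .
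\]
The range $t\le t_1/2$ contributes at most $1+o(1)$ to the integral. For $t>t_1/2$, \eqref{eq:phi} gives $\varphi(t)\le e^{-\eta t/2}e^{-V(t)/2}$. The product $e^{-V(t)/2}(1+e^{t+\beps-t_1})^d$ is bounded independently of $t$ and $t_1$. Indeed $V\ge0$ everywhere, $V(t)\ge G(t-t_1)$ for $t\ge t_1+x_0$, and $G$ grows quadratically. So this range contributes $O(e^{-\eta t_1/4})$. We conclude that $\limsup\Gamma\le e^{b\eta}\le1+\omega/4$.\qed

\section{Lower Bounds}\label{app:lower}

An \emph{instance} is a tuple of $K$ distributions on pairs $(x,q)\in[0,1)\times[0,1]$. We call $x$ the label. Two instances are $\eps$-close if they are $\eps$-close in every coordinate. Any such pair arises from $\eps$-DP candidates on neighboring datasets, for example candidates that read one bit of the data. So a selector as in Theorem~\ref{thm:lower} is good in the following sense.

\begin{definition}
A selector is \emph{$(\rho,\beta)$-good} if it halts almost surely, its outputs on $\eps$-close instances satisfy $\mathrm{D}_\alpha\le\alpha\rho$ for all $\alpha>1$, and on every instance it reaches the best median score with probability at least $1-\beta$.
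\end{definition}

Suppose that $\mathrm{D}_\alpha(A\|A')\le\alpha\rho$ for all $\alpha>1$, and that an event has probability $e^{-S}$ under $A$ and $e^{-S'}$ under $A'$. Post-processing gives $\lambda S'-\alpha S\le\alpha\lambda\rho$. Optimizing over $\lambda$ gives
\begin{equation}\label{eq:step}
\sqrt{S'}\le\sqrt S+\sqrt\rho .
\end{equation}

\begin{lemma}\label{lem:quantile}
Suppose that some candidate has score at least $\tau$ with probability at least $p$. Then a $(\rho,\beta)$-good selector outputs a score at least $\tau$, except with probability
\[
\exp\Big(-\big(\sqrt L-\sqrt\rho\,\lceil\eps^{-1}\ln(1/p)\rceil\big)_+^2\Big).
\]
\end{lemma}
\begin{proof}
In that candidate, multiply the mass on $\{q\ge\tau\}$ by $e^\eps$ and renormalize. This gives an $\eps$-close instance, and multiplies the odds of $\{q\ge\tau\}$ by $e^\eps$. After $\lceil\eps^{-1}\ln(1/p)\rceil$ such steps the median is at least $\tau$, so the selector misses $\tau$ with probability at most $e^{-L}$. Apply~\eqref{eq:step} to each step.
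\end{proof}

We next show that a selector cannot exploit the labels. A \emph{marked instance} is a tuple of finitely supported distributions on pairs $(\sigma,q)$, with a mark $\sigma\in\{0,1\}$. The \emph{blinded} selector runs the original one, showing it each sample as $(x,q)$ with a fresh uniform label $x$. It then outputs the mark and score of the chosen sample, or $\bot$. Given the candidate and the score of that sample, its mark has the same law as in the instance.

\begin{lemma}\label{lem:blind}
If a selector satisfies $\mathrm{D}_f\le B$ on all $\eps$-close instances, then the blinded selector satisfies $\mathrm{D}_f\le B$ on all $\eps$-close marked instances.
\end{lemma}
\begin{proof}
Draw uniform key bits $Z_0,\dots,Z_{n-1}$. Encode the mark $\sigma$ of each sample as the label $(2j+(\sigma\oplus Z_j)+\xi)/(2n)$, with fresh uniform $j\in\{0,\dots,n-1\}$ and $\xi\in[0,1)$. For a fixed key, the encoded instances are $\eps$-close, and the mark can be decoded from the label. So the decoded outputs satisfy $\mathrm{D}_f\le B$. By joint convexity, this still holds after averaging over the key.

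With a random key, the run can be coupled with the blinded run until some $j$ is drawn twice. The blinded run draws finitely many labels almost surely, so the probability of this event tends to $0$ as $n\to\infty$. The claim follows by lower semicontinuity.
\end{proof}

\subsection{The privacy cost}

\begin{theorem}\label{thm:flower}
Fix $\eps,\rho>0$, a convex $f$ and $B<B_f$. If $\beta$ is small enough, then for every $K$, no $(\rho,\beta)$-good selector satisfies $\mathrm{D}_f\le B$ on all $\eps$-close instances.
\end{theorem}
\begin{proof}
Choose $|g|<\eps$ with $\E f(X_g)>B$, and $\pi\in(0,1)$ with $\pi e^{-\eps}+(1-\pi)e^\eps=e^g$. Let $p=e^{-\eps}(1-e^{-\eps})$. In the first marked instance, every candidate gives mass $p\pi$ to $(\sigma,q)=(1,1)$ and mass $p(1-\pi)$ to $(0,1)$. In the second, these masses are multiplied by $e^{-\eps}$ and $e^\eps$ respectively. The remaining mass is on $(0,0)$, and lies in $[e^{-\eps},1]$ in both cases. So the instances are $\eps$-close.

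By Lemma~\ref{lem:quantile}, on both instances the output has score $1$ with probability tending to $1$ as $\beta\to0$, uniformly in $K$ and in the selector. So the probability of outputting mark $1$ tends to $\pi$ and to $\pi e^{-\eps-g}$ respectively. The likelihood ratio of these two Bernoulli distributions is $X_g$. For small $\beta$ the blinded selector therefore has $\mathrm{D}_f>B$, and Lemma~\ref{lem:blind} applies.
\end{proof}

If $\rho<\rs(\eps)$, Lemma~\ref{lem:const}(b) gives a $\lambda>0$ with $e^{\alpha\lambda\rho}<\Phi_\alpha^*$. Taking $f(x)=x^{-\lambda}$ and $B=e^{\alpha\lambda\rho}$ proves Theorem~\ref{thm:lower}(a).

\subsection{The number of calls}
We now prove Theorem~\ref{thm:lower}(b). We build an instance with many score levels, and show that every level but the rarest is unlikely to be output. Constants may depend on $\eps$ and $\rho$, and $L$ is assumed to be large.

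\medskip\noindent\emph{A comparison sequence.} Define
\[
b_n=\sqrt\rho\,n-\frac\eps{\sqrt\rho}\ln n-n^{-1/2},\qquad R_n(S)=S+\rho+2\sqrt{\rho\,(S+2\ln n)}-2\eps+2n^{-2}.
\]
Since $b_{n+1}-b_n=\sqrt\rho-\eps/(\sqrt\rho\,n)+\frac12n^{-3/2}+O(n^{-2})$, we have
\begin{align*}
b_{n+1}^2&=b_n^2+\rho+2\sqrt\rho\,b_n-2\eps+\sqrt{\rho/n}+O(n^{-1}\ln n),\\
R_n(b_n^2)&=b_n^2+\rho+2\sqrt\rho\,b_n-2\eps+O(n^{-1}\ln n).
\end{align*}
So we can fix $n_0\ge2$ such that $b_n>0$ and $R_n(b_n^2)\le b_{n+1}^2$ for all $n\ge n_0$, and $\sum_{n\ge n_0}e^{-b_n^2}\le1/4$.

Let $p=(1-e^{-\eps})^2/3$ and $C_1=\sqrt\rho\,\lceil\eps^{-1}\ln(2e^\eps/p)\rceil$. For a large enough constant $C_2$, the integer
\[
n_1=\Big\lfloor\sqrt{L/\rho}+\frac{\eps}{2\rho}\ln L-C_2\Big\rfloor
\]
satisfies $b_{n_1}<\sqrt L-C_1$. Put $m=n_1-n_0\ge1$.

\medskip\noindent\emph{The instances.} Labels are uniform and independent of scores. We call the score $j/(m+1)$ \emph{level $j$}. In the instance $I_0$, every candidate gives mass $pe^{-\eps j}$ to level $j$ for $1\le j\le m$, and the rest to level $0$. Let $T$ be the expected number of calls on $I_0$. Some candidate $i^*$ receives at most $T/K$ of them in expectation. Obtain $I_1$ from $I_0$ by moving mass $pe^{-\eps m}$ of candidate $i^*$ from level $0$ to level $m+1$.

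Couple the runs on $I_0$ and $I_1$ until they first differ. Each call to $i^*$ causes a difference with probability $pe^{-\eps m}$, and so
\begin{equation}\label{eq:see}
\Pr[\text{the output on $I_1$ has level }m+1]\le pe^{-\eps m}\,T/K .
\end{equation}

\medskip\noindent\emph{The intermediate levels.} Fix $1\le j\le m$. Starting from $I_1$, perform $j$ steps, indexed by $n=n_1-j,\dots,n_1-1$. Step $n$ multiplies the masses of all levels $\ge j$, in all candidates, by
\[
\mu_n=n^{-2}e^{-\eps}+(1-n^{-2})e^\eps,
\]
and adjusts level $0$ to keep the total mass $1$. The positive levels of a candidate always have total mass at most $3p/(1-e^{-\eps})=1-e^{-\eps}$. So the mass of level $0$ stays in $[e^{-\eps},1]$. Let $e^{-S_n}$ be the probability that the output has level $j$ on the instance before step $n$. Define $S_{n_1}$ in the same way for the final instance.

We analyze step $n$ using marks. Before the step, mark a fraction $n^{-2}$ of the mass of level $j$ in every candidate, and nothing else. Carry out the step on level $j$ by multiplying the marked mass by $e^{-\eps}$ and the unmarked mass by $e^\eps$. The two marked instances are $\eps$-close. The blinded selector outputs mark $1$ with probability $n^{-2}e^{-S_n}$ before the step, and $n^{-2}e^{-\eps}\mu_n^{-1}e^{-S_{n+1}}$ after it. By Lemma~\ref{lem:blind} and~\eqref{eq:step},
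\[
S_{n+1}+2\ln n+\eps+\ln\mu_n\le\big(\sqrt{S_n+2\ln n}+\sqrt\rho\big)^2 .
\]
Since $\ln\mu_n\ge\eps-2n^{-2}$, we get $S_{n+1}\le R_n(S_n)$. As $R_n$ is increasing, $S_n\le b_n^2$ implies $S_{n+1}\le b_{n+1}^2$.

Because $\prod_{n\ge2}(1-n^{-2})=1/2$, in the final instance candidate $i^*$ has mass at least $pe^{-\eps}/2$ on level $j+1$. Lemma~\ref{lem:quantile} gives $S_{n_1}\ge(\sqrt L-C_1)^2>b_{n_1}^2$. Hence $S_{n_1-j}>b_{n_1-j}^2$. That is, on $I_1$ the output has level $j$ with probability less than $\exp(-b_{n_1-j}^2)$.

\medskip\noindent\emph{Conclusion.} Summing over $j$, the output on $I_1$ lies in levels $1,\dots,m$ with probability at most $1/4$. By Lemma~\ref{lem:quantile}, it is $\bot$ or has level $0$ with probability at most $\exp(-(\sqrt L-C_1)^2)\le1/4$. So the left side of~\eqref{eq:see} is at least $1/2$, and
\[
T\ge\frac{Ke^{\eps m}}{2p}=\Omega\Big(K\,L^{\eps^2/(2\rho)}\,e^{\eps\sqrt{L/\rho}}\Big).
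\]
This proves Theorem~\ref{thm:lower}(b).\qed

\end{document}
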